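# A direct proof of the Fisher–Whyte rigidity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Fisher–Whyte theorem on quasi-isometric embeddings between irreducible symmetric spaces and Euclidean buildings of equal higher rank. It does not use the quasiflats theorem, the rigidity of quasi-isometries, or any extension theorem for maps of Tits buildings. The main new ingredient is a Wirtinger inequality on the boundary of a symmetric space.

## 1. Introduction

Symmetric spaces are of noncompact type. Euclidean buildings are as in [KL1]: they are complete, but need not be discrete, locally compact or Moufang. A building occurring as a domain is assumed thick, with cocompact affine Weyl group. Such an assumption is implicit in [FW], and is needed because radial maps of the cone over a spherical building are not rigid.

The *Weyl pattern* $\mathcal C_X$ of a space $X$ of rank $r$ is the set of reflection hyperplanes of its finite Weyl group in $\mathbb R^r$. A *pattern embedding* is an element of $GL_r(\mathbb R)$ taking each member of $\mathcal C_X$ to a member of $\mathcal C_Y$. A *homothety* is a map, not necessarily onto, that multiplies all distances by one positive constant. In particular it is a totally geodesic embedding.

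**Theorem** (Fisher–Whyte [FW]). *Let $X,Y$ be irreducible symmetric spaces or Euclidean buildings of the same rank $r\ge2$, and let $f:X\to Y$ be a $(K,C)$-quasi-isometric embedding.*

1. *There is a $K$-bilipschitz pattern embedding.*
2. *If every $K$-bilipschitz pattern embedding is conformal, then $f$ is at bounded distance from a homothety.*

In [FW] the hypothesis of (2) is imposed on the "$K$-quasi-conformal" pattern embeddings. In their usage these include the $K$-bilipschitz ones, so this is their full statement.

### Previous proofs

For quasi-isometries the theorem is due to Kleiner–Leeb [KL1], with another proof for symmetric spaces by Eskin–Farb [EF]. Leeb [Le] and Kramer–Weiss [KW] removed the Moufang hypothesis for buildings. Kleiner–Lang [KLa] describe a further route, which also relies on Tits' work on buildings.

For embeddings, the only proof of the full statement that I know is that of [FW]. Nguyen [Ng] treats reducible spaces. Bader–Bensaid–Petyt [BBP] reprove the rigidity of flats when $X$ and $Y$ have the same spherical type, using quasiflat theorems.

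### What is new

The deduction in [FW] takes only a few pages, but it rests on the results in the left column below. One of them is the surjective case of the theorem itself. The present proof assumes none of them.

| Used in [FW] | Replaced by |
|---|---|
| Quasiflats theorem [KL1, EF]; higher rank Mostow–Morse lemma [FW] | One degree argument (Lemma 1) |
| Gehring's regularity theorem | One integration by parts (Lemma 2) |
| Approximation of flats [KL1]; rigidity of patterns [MSW] | A doubling argument and Cauchy's equation (§4) |
| Structure of top-dimensional subbuildings [KL2]; rigidity of quasi-isometries [KL1, EF], and through it Tits' theorem | A Wirtinger inequality (§5) and a finite reflection group (§6) |

From [KL1] we take only the basic geometry of buildings and the fact that asymptotic cones are buildings.

Several ideas are borrowed. Differentiating along a flat and detecting its walls with other flats comes from [FW]. Lemma 1 is a simple form of the support arguments of [KL1, BKS]. Lemma 2 uses the standard difference quotient method, as in [BI]. Barycenters come from [DE, BCG]. Holonomy at infinity is used in [Le, KW], Gromov products in [Be], and prolongation of a segment into two flats in [KL2]. I have not seen Lemma 6, its application, or the mirror argument of §6 elsewhere.

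## 2. Background

A *flat* is an isometric copy of $\mathbb R^r$. Each flat carries the Weyl pattern, and a *wall* is any affine hyperplane in it parallel to a member of the pattern. We write $\partial$ for the boundary at infinity. We use basic CAT(0) geometry [BH] and the following standard facts [He; KL1, §§3–5].

**(F1)** Every geodesic lies in a flat. Flats correspond bijectively to the apartments of the spherical building at infinity. If a regular ray $\rho$ ends in the boundary of a flat $A$, then $d(\rho(t),\rho'(t))\to0$ for some ray $\rho'$ in $A$.

**(F2)** The parallel set of a wall $H$ splits as $H\times Z$. Here $Z$ is a rank one symmetric space or, in a building, a tree. For each panel in $\partial H$, the chambers containing it correspond bijectively to the points of $\partial Z$.

**(F3)** In a Euclidean building:

- Two flats intersect in a finite intersection of closed half-flats bounded by walls. If they share a chamber at infinity, they share a sector.
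- The rays from a point to a chamber at infinity lie in one flat.
- If $y$ lies in a flat $A$, the space of directions $\Sigma_y$ retracts onto $\Sigma_yA$, and every direction has an antipode in $\Sigma_yA$. Hence any segment ending in $A$ can be prolonged by a ray in $A$.

**(F4)** Every asymptotic cone of $Y$ is a Euclidean building of rank $r$ with pattern $\mathcal C_Y$.

Call a wall $H$ of a flat $F\subset X$ *branching* if it lies in a second flat $F_1$ such that $d(\cdot,F_1)=d(\cdot,H)$ on one side of $H$ in $F$, and likewise with $F,F_1$ exchanged. By (F2), every wall of a symmetric space is branching: take two orthogonal lines in $Z$. If $X$ is a building, our assumption puts every wall of $F$ within a uniform distance of a parallel branching wall of $F$.

Irreducibility of the pattern enters in the following form.

**(I)** Any two members of $\mathcal C_X$ are linked by a chain in which consecutive members are neither equal nor orthogonal. Reflecting one member of such a pair in the other gives a third member, and the three are the kernels of suitable linear forms $\alpha,\beta,\alpha+\beta$. In particular, the members other than any given one still intersect in $\{0\}$.

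## 3. The asymptotic cones

**Lemma 1.** *Let $Y$ be a Euclidean building of rank $r$, let $f:\mathbb R^r\to Y$ be continuous and injective, and let $x\in\mathbb R^r$.*

*(a) For all $p\in Y$ and $\rho>0$ there is $z$ with $|z-x|=\rho$ and $f(x)\in[p,f(z)]$.*

*(b) Some neighborhood of $x$ is mapped into a finite union of flats.*

*Proof.* Call a set *small* if finitely many flats cover it. By (F3), a segment from a point to a flat $A$ prolongs to a ray ending in one of the finitely many chambers of $\partial A$. So a geodesic cone over a small set is small. Hence geodesic simplices, defined by iterated coning, are small.

Let $Q\subset Y$ be compact. Cover it by finitely many $\varepsilon$-balls, and use a subordinate partition of unity as barycentric coordinates on the geodesic simplex spanned by the centers. Since balls are convex, the resulting map $\pi_\varepsilon:Q\to Y$ moves points by less than $\varepsilon$. Its image is small, so has covering dimension at most $r$. As $\varepsilon$ is arbitrary, $\dim Q\le r$. Therefore every continuous map from a closed subset of $Q$ to $S^r$ extends to $Q$ [HW, Chapters V and VI].

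Let $B$ be a closed ball centered at $x$, and let $f_t:B\to Y$ be a homotopy with $f_0=f$. We claim that *a point $f(z)\in f(B)$ lying in no $f_t(\partial B)$ lies in $f_1(B)$.*

If not, some open ball $U\subset B$ about $z$ has image disjoint from the compact set $Q_0=f_1(B)\cup\bigcup_t f_t(\partial B)$. Map $f(B)\cup Q_0$ to $B/(B\setminus U)\cong S^r$ by using $f^{-1}$ on $f(B)$ and sending $Q_0$ to the base point. Extend this map over the image of the homotopy. Composing with $f_t$ deforms a degree one map to a constant, relative to $\partial B$. This is impossible.

For (a), take $B$ of radius $\rho$ and contract $f(B)$ to $p$ along geodesics. For (b), use the geodesic homotopy from $f$ to $\pi_\varepsilon f$, with $Q=f(B)$ and $2\varepsilon<d(f(x),f(\partial B))$. ∎

**Lemma 2.** *Let $f:U\to V$ be a bilipschitz homeomorphism between connected open subsets of $\mathbb R^r$, $r\ge2$. Suppose $Df=\lambda R$ almost everywhere, where $\lambda(x)>0$ and $R(x)$ lies in a finite subset of $O(r)$. Then $f$ is a homothety.*

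*Proof.* The Jacobian of a homeomorphism has constant sign. So the identity $\operatorname{div}\operatorname{cof}Df=0$ says that $|Df|^{r-2}Df$ is weakly divergence free, where $|\cdot|$ is the Hilbert–Schmidt norm. For matrices $A,B$ and $a=|A|^{r-2}$, $b=|B|^{r-2}$,
$$\langle aA-bB,A-B\rangle=\tfrac{a+b}2|A-B|^2+\tfrac{a-b}2\big(|A|^2-|B|^2\big)\ge\tfrac{a+b}2|A-B|^2 .$$
Let $\eta\ge 0$ be a cutoff function and put $w=f(\cdot+h)-f$ for small $h$. Subtract the equations for $f(\cdot+h)$ and $f$, and test against $\eta^2w$. Since $|Df|$ is bounded above and below,
$$\int\eta^2|Dw|^2\le c\int\eta\,|Dw|\,|D\eta|\,|w| .$$
By Cauchy–Schwarz, $\int\eta^2|Dw|^2\le c'|h|^2$. Thus $Df\in W^{1,2}_{\rm loc}$, and so $R=\sqrt r\,Df/|Df|\in W^{1,2}_{\rm loc}$. Having finitely many values, $R$ is constant.

Now $D(R^{-1}f)=\lambda I$. So locally $\lambda$ is a function of $x_1$ alone, and also of $x_2$ alone. Hence it is constant. ∎

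From now on $f$ is as in the Theorem. Fix a nonprincipal ultrafilter $\omega$. Points $x_n$ in flats $F_n\subset X$ and scales tending to infinity give a $K$-bilipschitz embedding $f_\omega:X_\omega\to Y_\omega$ of the cones based at $x_n$ and $f(x_n)$. They also give a flat $F_\omega=\lim_\omega F_n$.

**Proposition 3.** *Part (1) of the Theorem holds. Under the hypothesis of (2), $f_\omega$ maps $F_\omega$ onto a flat by a homothety taking walls to walls.*

*Proof.* We drop the subscript $\omega$. Every wall of $F$ is a limit of branching walls, so is branching.

*Local structure.* Let $x\in F$ and $y=f(x)$. By Lemma 1(b), for small $\varepsilon$ the set $f(F)\cap B(y,\varepsilon)$ lies in a union $P$ of flats $A_1,\dots,A_m$ through $y$. The walls through $y$ cut each $A_i\cap B(y,\varepsilon)$ into open convex pieces. By (F3), if $\varepsilon$ is small then each piece $V$ is contained in or disjoint from each $A_j$. So $V$ is open in $P$, and $U=F\cap f^{-1}(V)$ is open in $F$.

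The set $f(U)$ is open in $V$ by invariance of domain, and closed in $V$ because $f(F)$ is closed. Thus either $U$ is empty or $f:U\to V$ is a homeomorphism. Preimages of walls have measure zero. Hence the closures of the finitely many nonempty $U$ cover a neighborhood of $x$. Each of these closures contains $x$.

*The derivative.* Fix such a $U$, with $V$ contained in $A=A_i$. By Rademacher's theorem $f|_U$ is differentiable at almost every $z\in U$. Let $H\subset F$ be a wall through such a point $z$, and let $F_1$ be a flat branching from $F$ along $H$.

By Lemma 1(b), a neighborhood of $z$ in $F_1$ maps into finitely many flats $A'_j$. Points of $F_1\setminus F$ near $z$ map outside $A$, since $V\subset f(F)$ and $f$ is injective. Every point of $H$ is a limit of points of $F_1\setminus F$. So near $z$, the wall $H$ maps into
$$\bigcup_j\big(A\cap\overline{A_j'\setminus A}\,\big).$$
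This set lies in the union of the frontiers in $A$ of the polyhedra $A\cap A'_j$, hence in finitely many walls of $A$. Therefore $Df_z$ takes the direction of $H$ into the union of the members of $\mathcal C_Y$, and so onto one of them. Thus $Df_z$ is a $K$-bilipschitz pattern embedding. This proves (1).

*Straightness.* Assume the hypothesis of (2). There are finitely many orthogonal pattern embeddings, as each is determined by its effect on the unit normals. By Lemma 2, $f$ is a homothety on each $\overline U$. On a small punctured ball about $x$, the continuous function $d(f(z),y)/|z-x|$ therefore takes finitely many values. As $r\ge2$, it is a constant $\lambda(x)$.

All the sets $\overline U$ thus have ratio $\lambda(x)$. So $\lambda$ is locally constant, hence constant, and $f|_F$ is $\lambda$-Lipschitz.

Let $a\in F$ with $|a-x|=\rho$ small. Lemma 1(a), with $p=f(a)$, gives $z\in F$ such that $|z-x|=\rho$ and $d(f(a),f(z))=2\lambda\rho$. Then $|z-a|\ge2\rho$. So $x$ is the midpoint of $[a,z]$, and $f$ maps $[a,z]$ to a geodesic. Thus $f$ maps lines in $F$ to local geodesics of speed $\lambda$. In a CAT(0) space these are geodesics. ∎

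## 4. Back to the original spaces

Assume the hypothesis of (2) from now on. The notation $O(1)$ denotes a bound independent of the points and flats under consideration.

**Lemma 4.** *For each flat $F\subset X$ there is a flat $F'\subset Y$ at Hausdorff distance $O(1)$ from $f(F)$.*

*Proof.* For a flat $A\subset Y$, put $u=d(f(\cdot),A)$ on $F$. There is $D$, independent of $F$ and $A$, such that
$$u(x)\ge D\ \Longrightarrow\ u(z)\ge2u(x)\ \text{ for some }z\in F\text{ with }|z-x|\le Du(x).$$
Otherwise take counterexamples $(F_n,A_n,x_n)$ with $D=n$, and form the cone with scales $u_n(x_n)$. The flat $f_\omega(F_\omega)$ stays within distance $2$ of $A_\omega$, and has a point at distance $1$. Prolong a segment from $A_\omega$ to this point by a ray in $f_\omega(F_\omega)$. By convexity, the distance to $A_\omega$ is unbounded on that ray. This is a contradiction.

If $u(x)\ge D$, iteration gives $x=x_0,x_1,\dots$ with $u(x_k)\to\infty$ and $|x_{k+1}-x|\le2Du(x_k)$. Consequently
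$$u\le R/(2D)\ \text{ on the closed ball } B(x,R)\subset F\quad\Longrightarrow\quad u(x)<D,\tag{4.1}$$
since otherwise all the $x_k$ would stay in that ball.

Identify $F$ with $\mathbb R^r$, and take the cone at $0$ with scales $n$. Choose $a$ so that the segment $f_\omega([-a,a])$ is parallel to no wall. Take it so long that every half-flat of $f_\omega(F_\omega)$ that contains it and is bounded by a wall also contains $f_\omega(B(0,1))$. Let $A_n$ be a flat through $f(na)$ and $f(-na)$. By (F3), $A_\omega\supset f_\omega(B(0,1))$, that is,
$$\lim_\omega\ \tfrac1n\sup_{B(0,n)}d(f(\cdot),A_n)=0 .$$
By (4.1), $f(B(0,n/2))$ lies within $D$ of $A_n$ for $\omega$-almost all $n$.

Now take the ultralimit without rescaling. We obtain a flat $A_\infty$ in a CAT(0) space containing $Y$ as a complete convex subset, and $f(F)$ lies within $D$ of $A_\infty$. Quasi-isometric embeddings $\mathbb R^r\to\mathbb R^r$ with given constants are uniformly coarsely onto, since otherwise a cone would violate invariance of domain. So $A_\infty$ also lies within $O(1)$ of $f(F)$.

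The convex function $d(\cdot,Y)$ is then bounded on $A_\infty$, hence constant. By the sandwich lemma [BH, II.2.12], the projection of $A_\infty$ to $Y$ is a flat $F'$. ∎

**Lemma 5.** *There is $\lambda>0$ such that on each flat $F$, the map $f$ is within $O(1)$ of a homothety $g_F:F\to F'$ of ratio $\lambda$ taking walls to walls.*

*Proof.* Let $g:F\to F'$ be $f$ followed by projection, and choose origins with $g(0)=0$. By Proposition 3, $T(x)=\lim_\omega g(nx)/n$ is a conformal pattern embedding. Identify $F'$ isometrically with $F$ so that $T$ is a positive scalar.

Let $\ker\alpha\in\mathcal C_X$. We claim that $\alpha\circ g$ varies by $O(1)$ on each level set $H$ of $\alpha$. We may assume that $H$ is branching, with second flat $F_1$. For a suitable $D_1=O(1)$, the closed convex set
$$S=\{a\in F':d(a,F_1')\le D_1\}$$
contains $g(H)$. It is therefore invariant under translation by $T(\ker\alpha)=\ker\alpha$, so $S=\alpha^{-1}(J)$ for an interval $J$.

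Moving a bounded distance from any $x\in H$ into the side of $F$ that diverges from $F_1$, we reach a point mapped outside $S$. So $\alpha(g(x))$ is within $O(1)$ of an endpoint of $J$. There are at most two endpoints, $H$ is connected, and $g$ is coarsely Lipschitz. The claim follows.

Thus $\alpha(g(x))=p_\alpha(\alpha(x))+O(1)$ for a locally bounded function $p_\alpha$ with $p_\alpha(0)=0$. For a triple as in (I),
$$p_{\alpha+\beta}(s+t)=p_\alpha(s)+p_\beta(t)+O(1).$$
Setting $s=0$ or $t=0$ shows that the three functions agree up to $O(1)$. So they are additive up to $O(1)$. By Hyers' telescoping argument, $\lim 2^{-n}p_\alpha(2^nt)$ exists, is additive, and is within $O(1)$ of $p_\alpha$. It is locally bounded, hence linear. By (I) its slope $\lambda_F$ is the same for all $\alpha$. So $g(x)=\lambda_Fx+O(1)$, and we take $g_F=T=\lambda_F I$.

Flats with a common point at infinity have the same ratio. Any two points at infinity lie in the boundary of one flat, so $\lambda_F$ is independent of $F$. ∎

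Rescale $Y$ so that $\lambda=1$. Since any two points lie in a flat,
$$d(f(x),f(z))=d(x,z)+O(1).\tag{4.2}$$
The boundary maps of the $g_F$ fit together to give a map $\iota:\partial X\to\partial Y$ preserving Tits angles. The map $f$ takes the ray from $x$ to $\xi$ within $O(1)$ of the ray from $f(x)$ to $\iota\xi$. By convexity of the metric, $\iota$ is therefore continuous in the cone topologies.

We write $b_\xi$ and $b'_\xi$ for Busemann functions of $\xi$ and $\iota\xi$. It remains to find an isometric embedding near $f$.

## 5. The case where $X$ is a symmetric space

In this case $Y$ is not a building. If it were, take a flat $F\subset X$ and $y\in F'$. The composition
$$\partial X\xrightarrow{\ \iota\ }\partial Y\to\Sigma_y\to\Sigma_yF'\cong\partial F$$
would retract the sphere $\partial X$ onto a proper great subsphere, which is impossible. So $Y$ is a symmetric space.

Fix a point $x$ and a flat $F\ni x$. Put $\mathfrak a=T_xF$, and let $S$ be its unit sphere. Let $G$ be the identity component of the stabilizer of $x$. It is compact, acts faithfully and irreducibly on $T_xX$, and satisfies $G\mathfrak a=T_xX$. Integrals over $G$ and $S$ use the invariant probability measures.

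For an invariant inner product, the restricted root decomposition [He] gives an orthogonal splitting of the Lie algebra of $G$,
$$\mathfrak k=\mathfrak m\oplus\bigoplus_{H\in\mathcal C_X}\mathfrak k_H ,$$
such that the stabilizer of $v\in\mathfrak a$ has Lie algebra $\mathfrak m\oplus\bigoplus_{H\ni v}\mathfrak k_H$. We need the following observation:
$$\text{for each }H,\text{ the subspace }\mathfrak q=\textstyle\bigoplus_{H'\ne H}\mathfrak k_{H'}\text{ generates }\mathfrak k.\tag{5.1}$$
Indeed, $\mathfrak q^\perp$ is the subalgebra annihilating $H$, so $[\mathfrak q^\perp,\mathfrak q]\subset\mathfrak q$. Hence the subalgebra generated by $\mathfrak q$ is an ideal. Its orthogonal complement is an ideal annihilating $H\neq0$. By irreducibility that ideal annihilates all of $T_xX$, so it is zero.

**Lemma 6.** *Let $\phi$ be a continuous map from the unit sphere of $T_xX$ to the unit sphere of $\mathbb R^N$. Suppose that $v\mapsto\phi(kv)$ is $1$-Lipschitz on $S$ for each $k\in G$, and that $\int_G\int_S\phi(kv)\,dv\,dk=0$. Then $\phi$ is odd.*

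*Proof.* We use the classical Wirtinger inequality
$$\int_S|\nabla w|^2\ge(r-1)\int_S|w|^2\tag{5.2}$$
for Lipschitz vector-valued $w$, in two forms.

- It holds if $w$ has mean zero. Equality then forces $w$ to be linear.
- It holds if $w$ vanishes on an equator $S\cap H$. Equality then forces $w$ to be linear on each hemisphere.

Let $(Z_i)$ be an orthonormal basis of $\mathfrak k$ adapted to the splitting. Let $G$ act on $L^2(G,\mathbb R^N)$ by right translation. This space is the orthogonal sum of the eigenspaces $E_\mu$ of the Laplacian $-\sum Z_i^2$. They are finite-dimensional and $G$-invariant, and $E_0$ consists of the constants.

For $v\in S$, let $w_\mu(v)\in E_\mu$ be the component of the function $k\mapsto\phi(kv)$. The hypotheses give
$$\sum_\mu\int_S|w_\mu|^2=1,\qquad\sum_\mu\int_S|\nabla w_\mu|^2\le r-1 .\tag{5.3}$$

Each $w_\mu$ satisfies (5.2). For $\mu=0$ this is because the mean is zero. Let $\mu>0$ and $w=w_\mu$. The vector $w(v)$ is fixed by the stabilizer of $v$. So $Z_iw=0$ if $Z_i\in\mathfrak m$, and $Z_iw$ vanishes on the equator $S\cap H$ if $Z_i\in\mathfrak k_H$. Since $\sum|Z_ie|^2=\mu|e|^2$ on $E_\mu$,
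$$\mu\int_S|\nabla w|^2=\sum_i\int_S|\nabla Z_iw|^2\ge(r-1)\sum_i\int_S|Z_iw|^2=(r-1)\,\mu\int_S|w|^2 .$$

By (5.3), all these inequalities are equalities. So $w_0$ is linear. For $\mu>0$ and $Z_i\in\mathfrak k_H$, the function $Z_iw$ is linear on each side of $H=\ker\alpha_H$. From $\mu w=-\sum Z_i(Z_iw)$ we get
$$w(v)=\ell(v)+\sum_H|\alpha_H(v)|\,e_H,$$
with $\ell$ linear and $e_H\in E_\mu$. If $Z\in\mathfrak k_{H'}$ with $H'\ne H$, then $Zw$ has no corner along $H$, so $Ze_H=0$. By (5.1), $e_H$ is $G$-invariant, and hence zero because $\mu>0$. Thus every $w_\mu$ is linear, and $\phi$ is odd. ∎

Let $s_x$ and $s_y$ denote geodesic symmetries. Say that $y\in Y$ *corresponds* to $x\in X$ if $\iota\circ s_x=s_y\circ\iota$ on $\partial X$.

**Lemma 7.** *Every $x$ has a corresponding point, and all such points lie within $O(1)$ of $f(x)$.*

*Proof.* Identify $\partial X$ with the unit sphere of $T_xX$, normalize $b'_\xi(f(x))=0$, and put
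$$\Psi_k(y)=\int_Sb'_{kv}(y)\,dv,\qquad\Phi(y)=\int_G\Psi_k(y)\,dk .$$
The function $\Phi$ is convex. Its gradient at $y$ is $-\iint\phi(kv)$, where $\phi(\xi)\in T_yY$ is the unit vector pointing to $\iota\xi$. Angles at $y$ are at most Tits angles, so $\phi$ is $1$-Lipschitz on each $kS$. By Lemma 6, $y$ minimizes $\Phi$ if and only if $\phi$ is odd, that is, if and only if $y$ corresponds to $x$. Since $\Phi(f(x))=0$, it suffices to show that $\{\Phi\le0\}$ lies within $O(1)$ of $f(x)$.

For a flat $A\subset Y$, average the Busemann functions of the points of $\partial A$, all normalized at one point of $A$. Pairing antipodes shows that this convex function is nonnegative and vanishes on $A$. It is positive off $A$, because $A$ is the parallel set of any of its regular lines. All pointed flats of $Y$ are congruent. So by compactness and convexity the average is at least $c\,(d(\cdot,A)-1)$, for a fixed $c>0$. Taking $A=(kF)'$ gives
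$$c\,d(y,f(kF))\le\Psi_k(y)+O(1).\tag{5.4}$$

Suppose $\Phi(y)\le0$. Then $\Psi_k(y)\le0$ for some $k$, so $y$ is within $O(1)$ of a point $f(z)$. Write $z=\exp_xu$. Since $\exp_x$ does not decrease distances, (4.2) and (5.4) give
$$\int_Gd(u,k\mathfrak a)\,dk\le\int_Gd(z,kF)\,dk\le O(1).$$
The left side is a seminorm in $u$ whose kernel is a proper invariant subspace, so it is a norm. Up to isometry this norm is independent of $x$ and $F$. Hence $d(z,x)=O(1)$, and so $d(y,f(x))=O(1)$. ∎

**Conclusion.** Let $y_0,y_1$ correspond to $x_0,x_1$. Define $x_{n+1}=s_{x_n}x_{n-1}$ and $y_{n+1}=s_{y_n}y_{n-1}$. Since $s_{x_{n+1}}=s_{x_n}s_{x_{n-1}}s_{x_n}$, and likewise in $Y$, each $y_n$ corresponds to $x_n$. By Lemma 7 and (4.2),
$$n\,d(y_0,y_1)=d(y_0,y_n)=d(x_0,x_n)+O(1)=n\,d(x_0,x_1)+O(1).$$
So $d(y_0,y_1)=d(x_0,x_1)$. The correspondence is therefore an isometric embedding at bounded distance from $f$. ∎

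## 6. The case where $X$ is a building

We adjust each $g_F$ by a translation so that the resulting maps fit together.

**Lemma 8.** *There are isometries $h_F:F\to F'$ within $O(1)$ of $g_F$, and a normalization of the Busemann functions, such that*
$$b'_\xi\circ h_F=b_\xi\ \text{ on }F\qquad\text{for all flats }F\text{ and all }\xi\in\partial F.\tag{6.1}$$

*Proof.* To begin, normalize $b_\xi$ at a point $o$ and $b'_\xi$ at $f(o)$. By (4.2), $b'_\xi\circ f=b_\xi+O(1)$.

Let $T_F$ be the Euclidean space of all translates $x\mapsto g_F(x+v)$. For $g\in T_F$ and $\xi\in\partial F$, the number
$$\delta_g(\xi)=b'_\xi(g(x))-b_\xi(x)$$
is independent of $x\in F$. We have $\delta_{g_F}=O(1)$, and translating $g$ by $v$ subtracts $\langle v,\xi\rangle$. In particular, $g$ is determined by the values of $\delta_g$ on any one chamber.

*Step 1: matching.* Suppose $F$ and $\tilde F$ share a chamber at infinity, and let $g\in T_F$. Choose a ray $\rho$ in a common sector such that $g\rho$ is regular in $Y$. By (F1), some $\tilde g\in T_{\tilde F}$ satisfies $d(g\rho(t),\tilde g\rho(t))\to0$. Evaluating at $x=\rho(t)$ shows that $\delta_g=\delta_{\tilde g}$ on all of $\partial F\cap\partial\tilde F$.

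Call $g\mapsto\tilde g$ the *matching* $T_F\to T_{\tilde F}$. It is characterized by preserving $\delta$ on any one common chamber. It is an isometry, with the same linear part as the isometry $F\to\tilde F$ fixing $F\cap\tilde F$. It takes $g_F$ to within $O(1)$ of $g_{\tilde F}$.

*Step 2: mirrors.* A *tripod* consists of three half-flats $E_1,E_2,E_3$ bounded by one wall $H$, whose pairwise unions $F_{ij}$ are flats. Put $F=F_{12}$, and compose the matchings
$$\sigma:T_{F_{12}}\to T_{F_{13}}\to T_{F_{23}}\to T_{F_{12}} .$$
The corresponding composition of isometries of flats fixes $H$ and exchanges $E_1$ with $E_2$. So the linear part of $\sigma$ is the reflection in $H$. Also $\sigma$ preserves $\delta$ on $\partial H$, so it moves points orthogonally to $H$.

Hence $\sigma$ is the reflection in a hyperplane of $T_F$ parallel to $H$. Call hyperplanes arising in this way *mirrors*. All mirrors pass within $O(1)$ of $g_F$. By thickness there is a mirror in every direction of $\mathcal C_X$.

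*Step 3: if $F$ and $\tilde F$ share a half-flat $E$ bounded by a wall $H_0$, the matching takes each mirror not parallel to $H_0$ to a mirror.*

Let the mirror come from a tripod $(E_i)$ with wall $H$. Then $\partial H$ meets the interior of the hemisphere $\partial E$. So $\partial H$ contains a panel both of whose chambers in $\partial F$ lie in $\partial E$. Let $c_i\subset\partial E_i$ be the three chambers at this panel.

By (F2) there is a tripod $(\tilde E_i)$ with $\tilde F_{12}=\tilde F$ and $c_i\subset\partial\tilde E_i$. The matchings $T_{F_{ij}}\to T_{\tilde F_{ij}}$ preserve $\delta$ on $c_i\cup c_j$. They therefore intertwine the three maps defining $\sigma$ with the three defining $\tilde\sigma$. This proves the claim.

*Step 4: the mirrors in $T_F$ meet in a point.* Apply Step 3 to the three factors of $\sigma$. It shows that reflection in a mirror takes every nonparallel mirror to a mirror.

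Suppose two distinct mirrors were parallel. By (I), some mirror is neither parallel nor orthogonal to them. Reflecting it alternately in the two would give mirrors arbitrarily far from $g_F$, contrary to Step 2.

So there is exactly one mirror in each direction, and the reflections permute the mirrors. They therefore permute the finite nonempty set of points that are intersections of mirrors, and fix its centroid. This centroid is the unique point $h_F$ lying on all the mirrors. It is within $O(1)$ of $g_F$.

*Step 5: $\delta_{h_F}(\xi)$ does not depend on $F$.* In the situation of Step 3, the mirrors not parallel to $H_0$ already meet in a single point, by (I). So $h_F$ is matched with $h_{\tilde F}$.

Next suppose $F$ and $\tilde F$ share a chamber $c$ at infinity. Follow a gallery in $\partial\tilde F$ from $c$ to the opposite chamber, starting with $F$ as the current flat. Whenever the gallery leaves the boundary of the current flat, (F2) gives a tripod on that flat whose third half-flat contains the next chamber at infinity. Keep the half containing $c$ at infinity, and replace the other half by this third half-flat. These moves preserve $\delta_h$ on $c$. They end at $\tilde F$, because two opposite chambers lie in only one apartment.

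Finally, any two chambers containing $\xi$ lie in a common apartment. So $\delta_{h_F}(\xi)$ depends only on $\xi$. Subtracting it from $b'_\xi$ gives (6.1). ∎

For antipodal $\xi,\eta\in\partial X$, the function $b_\xi+b_\eta$ attains its minimum $m(\xi,\eta)$ along every line joining them. One such line lies in a flat $F$, and $h_F$ maps it to a line joining $\iota\xi$ and $\iota\eta$. So (6.1) gives
$$\min_Y\,(b'_\xi+b'_\eta)=m(\xi,\eta).\tag{6.2}$$

**Conclusion when $Y$ is a building.** Let $x\in F_1\cap F_2$ and $y_i=h_{F_i}(x)$. Suppose $y_1\ne y_2$. Prolong $[y_1,y_2]$ by rays in $F_1'$ and $F_2'$ to a line. Its ends are $\iota\xi$ and $\iota\eta$, with $\xi\in\partial F_1$ and $\eta\in\partial F_2$. The points $\xi,\eta$ are antipodal, since $\iota$ preserves Tits angles. By (6.2) and (6.1),
$$m(\xi,\eta)=b'_\xi(y_1)+b'_\eta(y_1)=b_\xi(x)+b_\eta(x)+d(y_1,y_2)>m(\xi,\eta),$$
a contradiction. So the $h_F$ define a single map $X\to Y$ at bounded distance from $f$. It is isometric because any two points lie in a flat.

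**$Y$ cannot be a symmetric space.** Suppose it is. Take a wall $H\subset F$ with parallel set $H\times Z$. Choose distinct branch points $z_1,z_2,\dots$ in order along a line of the tree $Z$, and let $\xi_i\in\partial Z$ be the end of a ray leaving the line at $z_i$.

Adding the same constant to $b_{\xi_i}$ and $b'_{\xi_i}$, we may assume $b_{\xi_i}(z_1)=0$. With $t_i=d(z_1,z_i)$, we then have
$$m(\xi_i,\xi_j)=-2t_i\qquad(i<j).$$

The wall $H'=h_F(H)$ has parallel set $H'\times Z'$, with $Z'$ a rank one symmetric space. By Lemma 5, applied to the flats of $H\times Z$, each $\iota\xi_i$ lies in $\partial Z'$.

For some $\kappa>0$, the functions $e^{\kappa b}$, with $b$ a Busemann function of $Z'$, span a finite-dimensional space. To see this, fix $o'\in Z'$ and take the Iwasawa decomposition of $\operatorname{Isom}_0(Z')$ at $o'$ whose factor $NA$ fixes the center of $b$. A highest root vector $v$ is fixed by $N$ and scaled by $A$. So, for a norm invariant under the stabilizer of $o'$,
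$$e^{\kappa b(\gamma o')}=\text{const}\cdot\|\operatorname{Ad}(\gamma^{-1})v\|^2 ,$$
with $\kappa$ independent of $b$. The right side is a quadratic polynomial in the entries of $\operatorname{Ad}(\gamma^{-1})$, as required.

Hence there is a relation $\sum_{i\le n}a_i\exp(\kappa b'_{\xi_i})=0$ on $Z'$ with $a_n\ne0$. Multiply it by $\exp(\kappa b'_{\xi_j})$, and go to infinity along a ray ending at $\iota\xi_j$. This ray approaches every line of $Z'$ with that endpoint. So by (6.2), $b'_{\xi_i}+b'_{\xi_j}$ tends to $m(\xi_i,\xi_j)$ if $i\ne j$, and it tends to $-\infty$ if $i=j$. The choices $j=n$ and $j=n+1$ give
$$\sum_{i<n}a_ie^{-2\kappa t_i}=0=\sum_{i\le n}a_ie^{-2\kappa t_i}.$$
Thus $a_n=0$, a contradiction. This completes the proof of the Theorem. ∎
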